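\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[A convexity proof of a sharp isoperimetric inequality]{A convexity proof of a sharp isoperimetric inequality on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Beltran--Ivanisvili--Madrid inequality
$$
\E\, h_A^{\log_2(3/2)} \geq \mu(A)^{*}\big(\log_2(1/\mu(A)^{*})\big)^{\log_2(3/2)}, \qquad A\subset\{0,1\}^n.
$$
Here $h_A$ is the one-sided boundary function of $A$, $\mu$ is the uniform measure, and $\mu(A)^*=\min\{\mu(A),1-\mu(A)\}$. The technical part of the known proofs is a two-point inequality. We obtain it from Jensen's inequality for one convex function at three points. The same argument proves the quadratic inequality of Kahn and Park.
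\end{abstract}

\maketitle

\section{Introduction}

Equip the hypercube $\{0,1\}^n$ with the uniform probability measure $\mu$, write $\E$ for the corresponding expectation, and call two vertices neighbours if their Hamming distance is one. The purpose of this note is to show that a sharp isoperimetric inequality on this graph follows from elementary convexity.

\subsection{One-sided boundary}
For $A\subset\{0,1\}^n$ and $z\in A$, let $h_A(z)$ count the neighbours of $z$ that lie outside $A$, and put $h_A=0$ off $A$. We write $t^*=\min\{t,1-t\}$, and interpret $t(\log_2(1/t))^\beta$ as $0$ when $t=0$.

The edge isoperimetric inequality (see \cite{Hart}) gives $\E h_A\geq \mu(A)^*\log_2(1/\mu(A)^*)$. Talagrand \cite{Tal} found that dimension-free bounds persist for $\E\sqrt{h_A}$. One of them is $\E\sqrt{h_A}\geq\sqrt2\,\mu(A)(1-\mu(A))$, where Bobkov and G\"otze \cite{BG} later raised the constant to $\sqrt3$. At the exponent
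\[
\beta_0:=\log_2(3/2),
\]
Kahn and Park \cite{KP} obtained $\E h_A^{\beta_0}\geq 2\mu(A)(1-\mu(A))$, which is exact for subcubes of co-dimension $1$ and $2$. Beltran, Ivanisvili and Madrid \cite[Theorem 1.1]{BIM} then proved a logarithmic bound that is exact for all subcubes. We state the two results together.

\begin{theorem}[\cite{BIM,KP}]\label{thm:main}
Every $A\subset\{0,1\}^n$ satisfies
\begin{equation}\label{eq:main}
\E h_A^{\beta_0}\geq B(\mu(A)),\qquad\text{where}\quad
B(t):=\max\big\{t^*(\log_2(1/t^*))^{\beta_0},\ 2t(1-t)\big\}.
\end{equation}
If $\mu(A)\leq 1/2$, then also
\begin{equation}\label{eq:higher}
\E h_A^{\beta}\geq\mu(A)\big(\log_2(1/\mu(A))\big)^{\beta}\qquad\text{for every }\beta\geq\beta_0.
\end{equation}
Subcubes give equality in \eqref{eq:main} and \eqref{eq:higher}.
\end{theorem}

The range of \eqref{eq:higher} has since been extended to $\beta\geq0.50057$ by Durcik, Ivanisvili and Roos \cite{DIR}, and to the optimal $\beta\geq1/2$ by Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. Both proofs are computer-assisted. Our argument does not go below $\beta_0$; Section~\ref{sec:app} explains why.

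\subsection{The two-point inequality}
In \cite{KP,BIM,DIR,DIRX}, induction on $n$ reduces the problem to an inequality in the measures $x\leq y$ of the two sections of $A$, and the work lies in verifying it. In \cite{BIM} each branch of $B$ is treated on its own. The logarithmic branch is reduced to one variable and settled by polynomial bounds for the logarithms, two squarings and Descartes' rule of signs. The quadratic branch is quoted from \cite{KP}, where it takes two regimes and a count of critical points. The branches are then joined in six cases.

We replace these verifications by one observation. If $B(t)=t\psi(t)$ with $\psi$ convex, then Jensen's inequality at the points $x$, $y$ and $y/2$ gives
\begin{equation}\label{eq:idea}
2B\Big(\frac{x+y}2\Big)-B(x)-B(y)\leq\frac{(y-x)^2}{y}\,\big(\psi(y/2)-\psi(y)\big).
\end{equation}
So one only has to know how $\psi$ changes when its argument is halved, and this is immediate both for a power of the logarithm and for a linear function. Moreover, the branches $(\log_2(1/t))^{\beta_0}$ and $2(1-t)$ form a single convex function, because the second is a chord of the first.

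To our knowledge this use of \eqref{eq:idea} is new. The surrounding scheme is not. Lemma~\ref{lem:ind} is the induction of Kahn and Park, who follow \cite{Tal}, and our proof condenses theirs. The function $B$, the reflection in Step~2 of Lemma~\ref{lem:two} (compare \cite[Lemma 2.3]{BIM}) and the passage from \eqref{eq:main} to \eqref{eq:higher} come from \cite{BIM}. Everything we use is proved below.

\section{The proofs}

We need only two facts about the exponent: $2^{\beta_0}=3/2$ and $1/2<\beta_0<\ln 2$.

\subsection{An inductive lemma}
The following function measures the gain from one more boundary edge at a vertex. For $v\geq0$ set
\[
N(v):=(1+v^{1/\beta_0})^{\beta_0},\qquad g(v):=\max\{1+v/2,\ N(v)\}-v.
\]

\begin{lemma}\label{lem:g}
The function $g$ has these properties:
\begin{enumerate}[\upshape(i)]
\item $g(k^{\beta_0})=(k+1)^{\beta_0}-k^{\beta_0}$ for every integer $k\geq0$;
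\item $g$ is convex and non-increasing, and $v+g(v)$ is non-decreasing;
\item $g(\lambda v)\geq g(v)/\lambda$ for all $v\geq0$ and $\lambda\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being a norm of the vector $(1,v)$, the function $N$ is convex, and hence so is $g$. Since $N(v)=1+v/2$ at $v=0$ and $v=1$, convexity gives $g(v)=1-v/2$ on $[0,1]$ and $g(v)=N(v)-v$ on $\{0\}\cup[1,\infty)$. This proves (i). Next, $N'=(v/N)^{1/\beta_0-1}$, where both the base and the exponent lie in $[0,1]$. Thus $v/N\leq N'\leq1$, and (ii) follows. For (iii) it is enough that $vg(v)$ be non-decreasing. Its derivative is $1-v$ on $(0,1)$, and on $(1,\infty)$ it is
\[
N+vN'-2v\geq N+v^2/N-2v=(N-v)^2/N\geq0.\qedhere
\]
\end{proof}

By (ii), for each $d>0$,
\begin{equation}\label{eq:mono}
v\mapsto v+d\,g(v/d)\quad\text{is non-decreasing on }[0,\infty).
\end{equation}

\begin{lemma}[Kahn--Park]\label{lem:ind}
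Let $F:[0,1]\to[0,\infty)$ vanish at $0$ and $1$, and suppose that
\begin{equation}\label{eq:two}
F(x)+F(y)+d\,g\Big(\frac{F(y)}d\Big)\geq2F\Big(\frac{x+y}2\Big),\qquad d:=y-x,
\end{equation}
whenever $0\leq x<y\leq1$. Then $\E h_A^{\beta_0}\geq F(\mu(A))$ for all $n\geq 0$ and $A\subset\{0,1\}^n$.
\end{lemma}

\begin{proof}
For $n=0$ the cube is a point and both sides vanish. For $n\geq1$ consider the sections $A_i=\{z\in\{0,1\}^{n-1}:(z,i)\in A\}$ and put $E_i=\E h_{A_i}^{\beta_0}$, computed in $\{0,1\}^{n-1}$. We may assume that $x:=\mu(A_0)\leq y:=\mu(A_1)$. By induction $E_0\geq F(x)$ and $E_1\geq F(y)$. Since $h_A(z,i)\geq h_{A_i}(z)$, we are done if $x=y$.

Otherwise choose $D\subset A_1\setminus A_0$ of measure $d=y-x$. For $z\in D$ we have $h_A(z,1)=h_{A_1}(z)+1$, so Lemma~\ref{lem:g}(i) gives
\[
2\,\E h_A^{\beta_0}\geq E_0+E_1+\E\big[1_D\,g(h_{A_1}^{\beta_0})\big]\geq E_0+E_1+d\,g(E_1/d).
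\]
The second step is Jensen's inequality on $D$: the function $g$ is convex and non-increasing, and the average of $h_{A_1}^{\beta_0}$ over $D$ is at most $E_1/d$. By \eqref{eq:mono} we may replace $E_0,E_1$ by $F(x),F(y)$, and \eqref{eq:two} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Jensen's inequality at three points}
Write $\ell(t)=\log_2(1/t)$ and define
\[
\psi(t):=\begin{cases}\ell(t)^{\beta_0},&0<t\leq1/4,\\ 2(1-t),&1/4\leq t\leq1.\end{cases}
\]

\begin{lemma}\label{lem:psi}
With $B$ as in \eqref{eq:main}, the following hold:
\begin{enumerate}[\upshape(i)]
\item $\psi$ is convex on $(0,1]$;
\item $B(t)\geq t\psi(t)$ on $(0,1]$, with equality on $(0,1/2]$;
\item $B$ is non-decreasing on $[0,1/2]$;
\item $\psi(t/2)-\psi(t)\leq g(\psi(t))$ on $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\leq\gamma<\ln2$, then $t\ell^\gamma$ increases on $(0,1/2]$, since its derivative is $\ell^{\gamma-1}(\ell-\gamma/\ln2)$ and $\ell\geq1$ there. The choice $\gamma=\beta_0$ gives (iii). The choice $\gamma=1-\beta_0$ shows that $(\ell^{\beta_0})'=-\beta_0/(t\ell^{1-\beta_0}\ln2)$ increases, so $\ell^{\beta_0}$ is convex on $(0,1/2]$. It agrees with the line $2(1-t)$ at $t=1/4$ and $t=1/2$, and therefore
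\[
\psi(t)=\max\{\ell(t)^{\beta_0},\,2(1-t)\}\qquad\text{for }0<t\leq1/2.
\]
This gives (ii) on $(0,1/2]$, while on $[1/2,1]$ it reads $B(t)\geq 2t(1-t)$. It also gives (i), as $\psi$ is convex on each of the overlapping intervals $(0,1/2]$ and $[1/4,1]$. Finally, (iv) follows from
\begin{align*}
\psi(t/2)&=(1+\ell(t))^{\beta_0}=N(\ell(t)^{\beta_0})\leq N(\psi(t))&&\text{if }t\leq1/2,\\
\psi(t/2)&=2-t=1+\psi(t)/2&&\text{if }t\geq1/2,
\end{align*}
and the definition of $g$.
\end{proof}

\begin{lemma}\label{lem:two}
The function $F=B$ satisfies \eqref{eq:two} whenever $0\leq x<y\leq1$.
\end{lemma}

\begin{proof}
\underline{Step 1}. Suppose that $x+y\leq1$, and put $w=d^2/y\in(0,y]$. Place the masses $x$, $y-w$, $w$ at the points $x$, $y$, $y/2$, respectively. Their total is $x+y$ and their first moment is
\[
x^2+(y-w)y+\frac{wy}2=x^2+y^2-\frac{d^2}2=\frac{(x+y)^2}2,
\]
so their barycentre is $(x+y)/2$. Reading $x\psi(x)$ as $0$ when $x=0$, we obtain
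\begin{align*}
B(x)+B(y)+d\,g\Big(\frac{B(y)}d\Big)
&\geq x\psi(x)+y\psi(y)+d\,g\Big(\frac yd\,\psi(y)\Big)\\
&\geq x\psi(x)+y\psi(y)+w\,g(\psi(y))\\
&\geq x\psi(x)+(y-w)\psi(y)+w\,\psi(y/2)\\
&\geq(x+y)\,\psi\Big(\frac{x+y}2\Big)=2B\Big(\frac{x+y}2\Big).
\end{align*}
The first line uses Lemma~\ref{lem:psi}(ii) and \eqref{eq:mono}. The second is Lemma~\ref{lem:g}(iii) with $\lambda=y/d$, the third is Lemma~\ref{lem:psi}(iv), and the fourth is Jensen's inequality for $\psi$. The final equality holds because $(x+y)/2\leq1/2$.

\medskip
\noindent\underline{Step 2}. Suppose that $x+y>1$. Step~1 applies to the pair $1-y<1-x$, and since $B(1-t)=B(t)$ it gives
\[
B(y)+B(x)+d\,g\Big(\frac{B(x)}d\Big)\geq2B\Big(\frac{x+y}2\Big).
\]
Now $y^*=1-y<\min\{x,1-x\}=x^*$, so $B(y)\leq B(x)$ by Lemma~\ref{lem:psi}(iii). Hence $g(B(y)/d)\geq g(B(x)/d)$, and \eqref{eq:two} follows.
\end{proof}

Since $B(0)=B(1)=0$, Lemmas~\ref{lem:ind} and~\ref{lem:two} prove \eqref{eq:main}. The inequality \eqref{eq:higher} is trivial for empty $A$. If $0<\mu(A)\leq1/2$ and $\beta\geq\beta_0$, comparing power means of $h_A$ over $A$ yields
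\[
\Big(\frac{\E h_A^\beta}{\mu(A)}\Big)^{1/\beta}\geq\Big(\frac{\E h_A^{\beta_0}}{\mu(A)}\Big)^{1/\beta_0}\geq\log_2\frac1{\mu(A)},
\]
which is \eqref{eq:higher}. On a subcube $A$ of co-dimension $k\geq1$ we have $h_A=k$ and $\mu(A)^*=\mu(A)=2^{-k}$. Thus $\E h_A^\beta=2^{-k}k^\beta$, and both bounds are attained. For the whole cube all terms vanish. Theorem~\ref{thm:main} is proved. \qed

\section{Appendix}\label{sec:app}

We add two comments on other exponents. Neither is needed for Theorem~\ref{thm:main}.

\begin{remark}
Step~1 also proves \cite[Lemma 2.2]{BIM} in its full range. That lemma states that, for $\beta\in[1/2,1]$ and $L(t)=t\ell(t)^\beta$,
\[
\big((y-x)^{1/\beta}+L(y)^{1/\beta}\big)^\beta+L(x)\geq2L\Big(\frac{x+y}2\Big),\qquad0\leq x\leq y\leq1/2.
\]
Take $g(v)=(1+v^{1/\beta})^\beta-v$ and $\psi=\ell^\beta$. The derivatives computed above show that $g$ satisfies Lemma~\ref{lem:g}(ii) and (iii), and that $\psi$ is convex on $(0,1/2]$. Lemma~\ref{lem:psi}(iv) becomes an identity, so Step~1 applies with $L$ in place of $B$.
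\end{remark}

\begin{remark}
Convexity on all of $(0,1]$ cannot give a bound that is exact on half-cubes when $\beta<\beta_0$. Indeed, a convex $\psi$ with $\psi(1)=0$ and $\psi(1/2)=1$ has $\psi(1/4)\geq3/2$. For a subcube of co-dimension $2$, the bound $\E h_A^\beta\geq\mu(A)\psi(\mu(A))$ then forces $2^\beta\geq3/2$.
\end{remark}

\end{document}
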